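\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[bookmarks=false]{hyperref}

\title{Knobbly without hairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{dfn}[lem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Dobbs proved that every piecewise-smooth Jordan curve contains a point with dense orbit under $z\mapsto\lambda e^z$, provided that the Julia set is the whole plane. We give a short proof from Montel's theorem, the chain rule and nested intervals. It needs no hairs, no transversality and no distortion estimates.
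\end{abstract}

\maketitle

\section{Introduction}

Let $f:z\mapsto\lambda e^z$, with $\lambda\in\C\setminus\{0\}$. This note gives a short proof of the following theorem of Dobbs \cite[Theorem~1]{Knobbly}.

\begin{mainthm}\label{thmPoint}
Suppose that the Julia set of $f$ is $\C$. Let $H$ be a Jordan curve which is piecewise smooth or, more generally, smooth at all but countably many points. Then some point of $H$ has a dense orbit.
\end{mainthm}

Dobbs states this for piecewise-smooth curves. Countable exceptional sets appear in his second theorem, which holds for every $\lambda$ and which we recover along the way.

\begin{mainthm}\label{thmCurve}
Let $H$ be a Jordan curve which is smooth at all but countably many points and surrounds a point of the Julia set. Then $\bigcup_{n\geq0}f^n(H)$ is dense in $\C$.
\end{mainthm}

In particular, as noted in \cite{Knobbly}, the region inside such a curve is never \emph{nice}: the orbit of its boundary must enter it.

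A \emph{path} is a continuous map from a compact interval to $\C$, and a \emph{subpath} is its restriction to a compact subinterval. A path is \emph{smooth} if it is $C^1$ with nowhere vanishing derivative. A Jordan curve $H$ is \emph{smooth at} $z$ if $z$ is an interior point of an arc of $H$ parametrised by an injective smooth path. A piecewise-smooth curve is smooth at all but finitely many points, and nothing is assumed about its behaviour near those points.

The hypothesis of Theorem~\ref{thmPoint} holds for $\lambda=1$, by a theorem of Misiurewicz \cite{Mis}; see \cite{SRG} for an elementary account. The real line is then invariant, so the conclusion fails for some smooth arcs, and one has to decide which arcs to work with. The proof in \cite{Knobbly}, the only earlier one that we know, works with arcs which meet and then leave a Cantor set of \emph{hairs}, the curves of escaping points studied in \cite{DK}. Hairs are smooth by a theorem of Viana \cite{Viana}, though they need not be analytic \cite{CHW}. Dobbs shows that the iterates of such an arc meet the hairs at a dense set of angles, and uses distortion estimates to find pieces of iterates which are $C^1$-close to circles. He assembles images of four pieces into a small Jordan curve, and starts again from that curve.

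We work instead with \emph{good} paths, those of which some piece eventually lands far to the right with a definite vertical extent. This condition involves no derivatives and survives uniformly small perturbations. The iterates of a good smooth path approximate every vertical segment modulo $2\pi i$ (Proposition~\ref{propVertical}), and every Jordan curve around a Julia point is good (Lemma~\ref{lemJordan}). Applied to a small quadrilateral, the second fact yields a good vertical segment which is mapped into a prescribed open set. A piece which approximates that segment is automatically good again, so the induction continues with a single arc and nothing has to be assembled.

Several ideas are taken from Dobbs. He steers tangents by adding arguments along an orbit, and passes from slightly sloping curves to nearly vertical ones \cite[Proposition~2.6, Lemma~2.7]{Knobbly}; slightly sloping curves already appear in his proof of \cite[Theorem~3]{LSD}. Small quadrilaterals come from \cite[Lemma~2.3]{Knobbly}. Our Lemma~\ref{lemJordan} adapts his use of Montel's theorem and the pigeonhole principle \cite[Lemma~2.9]{Knobbly}, with finite pullbacks of one ray in place of hairs. No result of these papers is assumed.

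\section{Proofs}

Fix $K\geq1$ so large that
\[
M:=|\lambda|e^K>2K+20,
\]
and put $P_n:=\{z:\re z>K+n\}$ for $n\geq0$. We write $\Arg$ and $\Log$ for the principal branches. The \emph{height} of a path $\gamma$ is $\max\im\gamma-\min\im\gamma$.

\begin{dfn}
A path is \emph{tall} if it lies in $P_0$ and has height greater than $10$. A path $\gamma$ is \emph{good} if $f^n\circ\gamma$ has a tall subpath for some $n\geq0$.
\end{dfn}

Goodness is unaffected by reparametrisation, so we may speak of good arcs, and it is unaffected by translation by $2\pi i$. If some $f^n\circ\gamma$ has a good subpath, then $\gamma$ is good. Since the inequalities in the definition are strict, \emph{every path uniformly close enough to a good path is good}.

For $n\geq0$ and $\alpha\in\R$, consider the truncated sector
\[
\Sigma_n(\alpha):=\{se^{i\phi}:s>Me^n,\ |\phi-\alpha|\leq2^{-n}\}.
\]
We have $\Sigma_n(0)\subset P_{n+1}$, because $Me^n\cos1>Me^n/2>K+n+1$. A path \emph{crosses} $\Sigma_n(\alpha)$ if it lies in this set and has one endpoint on each straight side. Its endpoints are then on opposite sides of the line $e^{i\alpha}\R$, each at a distance from that line greater than
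\[
\rho_n:=Me^n\sin(2^{-n})>10\,(e/2)^n.
\]
Thus the sectors become narrow in angle, while $\rho_n\to\infty$.

\begin{lem}\label{lemCross}
If $\beta$ is a tall path in $P_n$ and $\alpha\in\R$, then some subpath of $f\circ\beta$ crosses $\Sigma_n(\alpha)$.
\end{lem}

\begin{proof}
We have $|f\circ\beta|>Me^n$, and $\im\beta+\Arg\lambda$ is a continuous argument of $f\circ\beta$. Its range is an interval longer than $10>2\pi+2$, so it contains a translate of $[\alpha-2^{-n},\alpha+2^{-n}]$ by a multiple of $2\pi$. Restrict to an interval on which the argument passes from one end of this translate to the other without leaving it.
\end{proof}

\begin{lem}\label{lemNest}
Let $\gamma:I_0\to\C$ be tall, write $\gamma_n:=f^n\circ\gamma$, and let $C\subset\R$ be countable. There are compact intervals $I_0\supset I_1\supset\cdots$, shrinking to a point $t_*\notin C$, such that $\gamma_{n+1}|_{I_{n+1}}$ is tall and lies in $\Sigma_n(0)\subset P_{n+1}$ for every $n\geq0$.
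\end{lem}

\begin{proof}
Enlarge $C=\{c_0,c_1,\ldots\}$ so that it is dense. Suppose that $\gamma_n|_{I_n}$ is a tall path in $P_n$, as it is for $n=0$. By Lemma~\ref{lemCross}, $\gamma_{n+1}$ crosses $\Sigma_n(0)$ on some interval $J\subset I_n$, where its height exceeds $2\rho_n>20$. If $c_n\notin J$, let $I_{n+1}:=J$. Otherwise, the height exceeds $10$ on one of the two pieces into which $c_n$ cuts $J$. Let $I_{n+1}$ be that piece, shortened slightly so as to omit $c_n$. The intersection of all the $I_n$ is a non-empty interval which misses the dense set $C$, so it is a single point.
\end{proof}

By a \emph{vertical segment} we mean a path $\tau(y)=x+iy$, $y\in[a,b]$. The next proof is the only one in which a path is differentiated. It follows the sectors of angle $0$ for a long time to straighten the path, then uses one sector to make it almost horizontal and one more to make it almost vertical.

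\begin{prop}\label{propVertical}
Let $\gamma$ be a good smooth path, $\tau$ a vertical segment and $\delta>0$. For some $m\geq0$ and $k\in\Z$, a subpath of $f^m\circ\gamma$ is, after reparametrisation, uniformly within $\delta$ of $\tau+2\pi ik$.
\end{prop}

\begin{proof}
The \emph{direction} of a smooth path $\beta$ is $\arg\beta'$ modulo $\pi$. Since $f'=f\neq0$, the path $f\circ\beta$ is smooth too, and
\begin{equation}\label{eqArg}
\arg(f\circ\beta)'=\arg\beta'+\arg(f\circ\beta).
\end{equation}
Replacing $\gamma$ by a subpath of an iterate, we may assume that it is tall. Take $\gamma_n$, $I_n$ and $t_*$ from Lemma~\ref{lemNest}. By \eqref{eqArg}, the direction of $\gamma_n$ is $\arg\gamma'+\sum_{j=1}^n\Arg\gamma_j$. On $I_j$, the term $\Arg\gamma_j$ is continuous and bounded in modulus by $2^{1-j}$. As the intervals shrink to $t_*$, the direction of $\gamma_n|_{I_n}$ is therefore $\theta+o(1)$, where
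\[
\theta:=\arg\gamma'(t_*)+\sum_{j\geq1}\Arg\gamma_j(t_*).
\]
Here and below, $o(1)$ tends to $0$ as $n\to\infty$, uniformly along the path. Reducing modulo $\pi$, we take $|\theta|\leq\pi/2$. With $x,a,b$ as in the definition of $\tau$, choose $\eps\in(0,\pi/2)$ and then $\alpha\in(-\pi/2,\pi/2)$ so that
\[
2\delta\cot\eps>b-a+2\pi\qquad\text{and}\qquad0<|\theta+\alpha|<\eps.
\]

By Lemma~\ref{lemCross}, a subpath $\beta_n$ of $f\circ\gamma_n|_{I_n}$ crosses $\Sigma_n(\alpha)$. By \eqref{eqArg}, its direction is $\theta+\alpha+o(1)$, which for large $n$ is bounded away from the horizontal. So $\im\beta_n$ is monotone, and the height of $\beta_n$ is at least a fixed positive multiple of its length, which exceeds $2\rho_n$. Also, for large $n$,
\[
\re\beta_n>Me^n\cos(|\alpha|+2^{-n})>K+n.
\]
Hence $\beta_n$ is a tall path in $P_n$ for all large $n$.

By Lemma~\ref{lemCross} again, a subpath of $f\circ\beta_n$ crosses $\Sigma_n(\pi/2)$. Its direction is $\theta+\alpha+\pi/2+o(1)$, and its real part covers $[-\rho_n,\rho_n]$. Fix $n$ so large that this direction is within $\eps$ of the vertical and $\rho_n>|x|+\delta$. Then a further subpath lies in the strip $|\re z-x|\leq\delta$ and joins its two sides. The imaginary part of this subpath is strictly monotone and varies by at least $2\delta\cot\eps>b-a+2\pi$, so it covers $[a,b]+2\pi k$ for some $k\in\Z$. Parametrising the corresponding piece by $y=\im z-2\pi k$ gives the result, with $m=n+2$.
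\end{proof}

It remains to find good paths. We use Montel's theorem: a family of holomorphic functions on a domain, all omitting the same two complex values, is normal.

\begin{lem}\label{lemJordan}
If $h:[0,1]\to\C$ parametrises a Jordan curve $H$ which surrounds a point of the Julia set, then $h$ is good.
\end{lem}

\begin{proof}
We first construct curves $\Gamma_0,\Gamma_1,\ldots$ in $\{\re z\geq K+1\}$, each running to $\infty$ from a point $p_n$ of real part $K+1$, such that
\[
f(\Gamma_{n+1})\subset\Gamma_n\qquad\text{and}\qquad|\im z|<5\ \text{ on }\Gamma_{n+1}.
\]
Let $\Gamma_0$ be the ray $[K+1,\infty)+20i$. The inverse branch $L(w):=\Log w-\Log\lambda$ of $f$ satisfies $|\im L|<3\pi/2<5$ on the right half-plane. Since $|p_n|\leq K+21<M$, the real part of $L(\Gamma_n)$ starts below $K$, and it tends to $+\infty$. Let $\Gamma_{n+1}$ be the part of $L(\Gamma_n)$ from its last point of real part $K+1$ onwards.

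A subsequence of $(p_n)$ converges to a point $p\neq0$. Let $D$ be the region inside $H$. The iterates $f^N$, $N\geq1$, omit $0$ and are not normal on $D$, so Montel's theorem gives $N$ with $p\in f^N(D)$. The set $f^N(D)$ is open and bounded, and its boundary lies in $f^N(H)$. It contains $p_n$ for infinitely many $n$, and for each such $n$ there is $t_n\in[0,1]$ with $f^N(h(t_n))\in\Gamma_n$. Taking two of the $t_n$ close together, we obtain a subpath $\beta$ of $f^N\circ h$, of diameter less than $1$, with endpoints $u\in\Gamma_m$ and $v\in\Gamma_n$, where $1\leq m<n$.

The path $\beta$ lies in the half-strip $S:=\{z:\re z>K,\ |\im z|<20\}$, but $f^m(u)\in\Gamma_0$ does not. Let $j\in\{1,\ldots,m\}$ be least such that $f^j\circ\beta$ is not contained in $S$. This path lies in $f(S)\subset\{|z|>M\}$, so it misses the left side of $S$, on which $|z|\leq K+20$. Its endpoint $f^j(v)\in\Gamma_{n-j}$ lies in $S$ and has $|\im f^j(v)|<5$. Followed from that endpoint, it first leaves $S$ through the top or the bottom, and the subpath up to that moment is tall.
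\end{proof}

\begin{cor}\label{corArc}
Let $H$ be a Jordan curve which surrounds a point of the Julia set, and let $E\subset H$ be countable. Then some point of $H\setminus E$ lies on good arcs of $H$ of arbitrarily small diameter.
\end{cor}

\begin{proof}
By Lemma~\ref{lemJordan}, some iterate of $h$ has a tall subpath. Apply Lemma~\ref{lemNest} to it with $C=h^{-1}(E)$. Each $h|_{I_n}$ is good, and the arcs $h(I_n)$ shrink to $h(t_*)\notin E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCurve}]
Corollary~\ref{corArc}, with $E$ the set of points where $H$ is not smooth, gives a good smooth path $\gamma$ in $H$. If $U$ is non-empty and open, then $f^{-1}(U)$ is non-empty, open and $2\pi i$-periodic. It contains a vertical segment, so some iterate of $\gamma$ meets it by Proposition~\ref{propVertical}. The next iterate meets $U$.
\end{proof}

When the Julia set is the whole plane, we can enter $U$ and remain good.

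\begin{prop}\label{propStep}
Suppose that the Julia set of $f$ is $\C$. Let $\gamma$ be a good smooth path and $U$ a non-empty open set. Then $\gamma$ has a good subpath which some iterate of $f$ maps into $U$.
\end{prop}

\begin{proof}
The open set $f^{-1}(U)$ meets the upper half-plane, on which $\re z$ and $|z|$ form a system of coordinates. So it contains a Jordan curve made of two vertical segments and two arcs of circles centred at $0$. This curve surrounds points of the Julia set. By Corollary~\ref{corArc}, with $E$ the four corners, one of its sides is good. Each circular side is the image under $f$ of a vertical segment. Whichever side is good, we therefore have a good vertical segment $\tau$ and $j\in\{1,2\}$ such that $f^j\circ\tau$ lies in $U$.

Choose $\delta>0$ so that every path uniformly within $\delta$ of $\tau$ is good and is mapped into $U$ by $f^j$. By periodicity, the same is true with $\tau+2\pi ik$ in place of $\tau$, for every $k\in\Z$. Proposition~\ref{propVertical} gives $m$ and an interval $I$ such that $f^m\circ\gamma|_I$ is such a path, up to reparametrisation. Then $\gamma|_I$ is good and $f^{m+j}(\gamma(I))\subset U$.
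\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPoint}]
As before, Corollary~\ref{corArc} gives a good smooth path $\gamma:J_0\to H$. Let $U_1,U_2,\ldots$ be a base of open discs for $\C$. Applying Proposition~\ref{propStep} repeatedly, we find compact intervals $J_0\supset J_1\supset\cdots$ such that, for each $k\geq1$, the path $\gamma|_{J_k}$ is good and some iterate of $f$ maps it into $U_k$. If $t\in\bigcap_kJ_k$, the orbit of $\gamma(t)\in H$ visits every $U_k$, so it is dense.
\end{proof}

\end{document}
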